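\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sublemma}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Cl}{Cl}
\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\ct}{^\complement}
\newcommand{\restric}{{\upharpoonright}}
\newcommand{\Bcal}{\mathcal B}

\title{\scshape A simpler proof of the intersection theorem for infinite trees of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bowler and Carmesin proved the matroid intersection conjecture for pairs of matroids glued together from finite matroids by 2-sums along a common tree, with Borel sets of permitted ends. We give a simpler proof. It replaces their case analysis by a reduction to countable finitary matroids, and we include a short proof for that case too.
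\end{abstract}

\section{Introduction}

Nash-Williams proposed the following infinite version of Edmonds' Intersection Theorem; see \cite{AZ}.

\begin{con}[The Matroid Intersection Conjecture]\label{int}
If $M$ and $N$ are matroids on $E$, then there are disjoint sets $J_M$ and $J_N$, with union independent in both matroids, such that every element of $E$ lies in $\Cl_M(J_M)$ or in $\Cl_N(J_N)$.
\end{con}

He was concerned with finitary matroids, but the statement makes sense for all matroids as axiomatised in \cite{axioms}, and there it has a self-dual form. By a \emph{pair} $(M,N)$ we mean two matroids on one ground set $E$. A \emph{packing} of the pair consists of an $M$-spanning set and an $N$-spanning set which are disjoint. A \emph{covering} consists of an $M$-independent set and an $N$-independent set with union $E$. The pair \emph{satisfies Packing/Covering} if $E$ can be split into sets $P$ and $Q$ so that the restrictions $(M\restric_P,N\restric_P)$ have a packing and the contractions $(M.Q,N.Q)$ have a covering. Bowler and Carmesin \cite{BC:PC} showed that this happens precisely when Conjecture~\ref{int} holds for $M$ and $N^*$.

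Packing/Covering is known for two nearly finitary matroids \cite{ACF}, and Jo\'o \cite{Joo} proved it for a finitary and a cofinitary matroid on a countable set. A counterexample for arbitrary matroids has recently been announced \cite{OAI}.\footnote{The note \cite{vdZ} claims Conjecture~\ref{int} in general, but the closure operator defined there is not the matroid closure.} The subject of this paper is a theorem of Bowler and Carmesin \cite{BC} which covers many matroids that are neither nearly finitary nor nearly cofinitary.

\section{Overview of the results}

If finite matroids $\overline M(t)$ are glued by 2-sums along a tree $T$, and circuits are allowed to use the ends in a Borel set $\Psi$, one obtains a matroid $M_\Psi(T,\overline M)$; the definition is recalled in Section~\ref{trees}. We give a new proof of the main result of \cite{BC}.

\begin{thm}[Bowler and Carmesin]\label{mainthm}
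Let $(T,\overline M)$ and $(T,\overline N)$ be trees of matroids of overlap 1 in which $\overline M(t)$ and $\overline N(t)$ share a finite ground set $E(t)$ at every node $t$. For any Borel sets $\Psi_M$ and $\Psi_N$ of ends of $T$, the pair $(M_{\Psi_M}(T,\overline M),M_{\Psi_N}(T,\overline N))$ satisfies Packing/Covering.
\end{thm}

As these matroids are closed under duality, such pairs also satisfy Conjecture~\ref{int}. The new observation is that Theorem~\ref{mainthm} reduces to the extreme case where one of $\Psi_M$ and $\Psi_N$ is empty and the other contains every end. In that case the tree can be forgotten, because of Jo\'o's theorem, which we use in the following form. (Unhindered pairs are defined in Section~\ref{waves}.)

\begin{thm}[Jo\'o]\label{joo}
An unhindered pair on a countable ground set, in which one matroid is finitary and the other cofinitary, has a covering.
\end{thm}

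We prove Theorem~\ref{joo} as well. Beyond basic matroid theory and K\"onig's Infinity Lemma, we quote only Edmonds' augmenting path lemma, Borel determinacy, and the construction of the matroids $M_\Psi(T,\overline M)$.

\section{Overview of the proof}

We keep the framework of \cite{BC}: promises, the two games, the five types of behaviour at a 2-separation, and blocking sets. In each game one player tries to build a packing or a covering node by node, while the other chooses a ray along which to test it. In a counterexample the second player wins both games. As in \cite{BC}, we obtain a contradiction by steering the two games along one ray, in such a way that circuits and cocircuits keep leaving that ray.

The difficulty is to show that one can always make them leave. In \cite{BC} this is done by first reducing to the case that $\Psi_M$ and $\Psi_N$ partition the ends, then listing the minimal blocking sets, and then analysing the transitions between them with the help of two special strengthenings of the finite Packing/Covering theorem. All of this is replaced here by Lemma~\ref{key}. If the circuits and cocircuits cannot be made to leave, we find a subtree in which the second player can confine the play, and \emph{all of whose ends lie in $\Psi_M\sm\Psi_N$}. On this subtree Theorem~\ref{joo} tells the first player how to beat her. Passing to a subtree determined by a strategy is an idea from \cite[Section~6]{BC} and, for a single matroid, \cite[Section~3]{BC:trees}. What is new is a way of thinning out the plays which makes both sets of ends trivial at once.

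Section~\ref{prelims} contains the background, and Sections~\ref{games} and~\ref{block} introduce the games and the blocking sets. Theorem~\ref{mainthm} is proved in Section~\ref{main}. The proof of Theorem~\ref{joo}, which depends only on Section~\ref{prelims}, is in Section~\ref{finitary}.

\section{Preliminaries}\label{prelims}

We follow \cite{Diestel} for graphs and \cite{axioms} for matroids. Elements of matroids are called \emph{edges}. Minors of finitary or cofinitary matroids are again finitary or cofinitary, respectively. For any partition $E=X\,\dot\cup\,Y\,\dot\cup\,\{x\}$ of the ground set of a matroid $M$,
\begin{equation}\label{paint}
x\in\Cl_M(X)\iff x\notin\Cl_{M^*}(Y).
\end{equation}

\subsection{Waves and augmenting paths}\label{waves}

A \emph{wave} for $(M,N)$ is a set $W$ such that $(M\restric_W,N\restric_W)$ has a packing $(S^M,S^N)$. It is a \emph{hindrance} if the packing can be chosen with $S^M\cup S^N\neq W$. The pair is \emph{unhindered} if it has no hindrance, and \emph{loose} if it has no nonempty wave. A \emph{cowave} is a wave for $(M^*,N^*)$. Taking complements shows that $Q$ is a cowave if and only if $(M.Q,N.Q)$ has a covering. These notions and the next lemma come from \cite{AZ,BC:PC}.

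\begin{lem}\label{maxwave}
Every pair $(M,N)$ has a wave $P$ such that $(M/P,N/P)$ is loose.
\end{lem}

\begin{proof}
Order the triples $(P,S^M,S^N)$ consisting of a wave and a packing of it by coordinatewise inclusion. The union of a chain is again such a triple, so there is a maximal one. A nonempty wave for $(M/P,N/P)$ and its packing could be added to it.
\end{proof}

For a pair $(M,N)$ we write $L=M^*$. Let $B$ be independent in both $L$ and $N$. The digraph $D(B)$ on $E$ has, for $x\notin B$ and $y\in B$, an arc
\[
x\to y\ \text{ if } x\in\Cl_N(B)\sm\Cl_N(B-y),\qquad
y\to x\ \text{ if } x\in\Cl_L(B)\sm\Cl_L(B-y).
\]
We call the edges outside $\Cl_L(B)$ \emph{sources} and those outside $\Cl_N(B)$ \emph{sinks}. If $x\notin B$ is not a sink, then $x$ and its out-neighbours form its fundamental circuit in $N$.

\begin{lem}[{Edmonds \cite{Edmonds}; for infinite matroids see \cite[Section 3]{Joo}}]\label{augment}
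Let $a$ be a source, $z$ a sink, and $V$ the vertex set of a shortest directed $a$--$z$ path in $D(B)$, possibly trivial. Then $B\triangle V$ is independent in $L$ and in $N$. It has the same $L$-closure as $B+a$ and the same $N$-closure as $B+z$.
\end{lem}

Variants of the following consequence appear in both \cite{BC} and \cite{Joo}.

\begin{lem}\label{rankone}
Let $M$ be a matroid on $E$ and $\hat N$ a matroid on $E+f$, where $f\notin E$. If $(M,\hat N\sm f)$ is loose, then $(M,\hat N/f)$ is unhindered.
\end{lem}

\begin{proof}
Suppose there is a hindrance. After restricting, we may assume that it is $E$. Take a packing $(S^M,S^N)$ missing an edge $u$, and a base $B\se S^N$ of $\hat N/f$. Let $N=\hat N\sm f$. Then $B$ is $N$-independent and $N/B$ has rank at most 1. Since $B+u$ avoids $S^M$, it is $L$-independent, so $u$ is a source of $D(B)$. Let $R\ni u$ be the set of edges reachable from sources.

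If $R$ contains a sink, Lemma~\ref{augment} gives an $L$-independent base of $N$, and so $E$ is a wave for $(M,N)$. Otherwise $R\cap B$ spans $R$ in $N$. Moreover, let $y\in R\cap B$. No edge outside $R$ is a source or an out-neighbour of $y$, so $E\sm R\se\Cl_L(B-y)$. As $y\notin\Cl_L(B-y)$, we get $y\in\Cl_M(R\sm B)$ from \eqref{paint}. Thus $R$ is a wave for $(M,N)$. In either case $(M,N)$ is not loose.
\end{proof}

\subsection{Trees of matroids}\label{trees}

A \emph{tree of matroids of overlap 1} is a tree $T$ with a matroid $\overline M(t)$ on a set $E(t)$ at each node $t$, where for distinct $t$ and $u$ the set $E(t)\cap E(u)$ consists of one edge $e(tu)$ if they are adjacent and is empty otherwise. Its \emph{ground set} $E$ consists of the edges lying in just one $E(t)$. All our sets $E(t)$ are finite, so $T$ is locally finite and $E$ is countable.

Let $\Psi$ be a subset of the set $\Omega(T)$ of ends of $T$. A \emph{$\Psi$-precircuit} is a subtree with all its ends in $\Psi$, together with a circuit $o(t)$ of $\overline M(t)$ at each of its nodes, such that $e(tu)\in o(t)$ precisely when the neighbour $u$ also lies in the subtree. Its \emph{underlying set} is $E\cap\bigcup_t o(t)$.

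\begin{thm}[{\cite[Sections 5 and 6]{BC:det}}]\label{psimat}
If $\Psi$ is Borel, then the minimal nonempty underlying sets of $\Psi$-precircuits are the circuits of a matroid $M_\Psi(T,\overline M)$ on $E$, and every underlying set is a union of circuits. The dual of this matroid is $M_{\Psi\ct}(T,\overline M^*)$, where $\overline M^*(t)=\overline M(t)^*$. Its minors are obtained by performing the same contractions and deletions in the matroids $\overline M(t)$.
\end{thm}

Thus a set $X$ spans an edge $x\notin X$ if and only if the underlying set of some $\Psi$-precircuit contains $x$ and is included in $X+x$. We call such a precircuit a \emph{witness}.

\section{The Packing game and the Covering game}\label{games}

We first describe the part of a wave that lies on one side of some 2-separations. The letter $K$ always stands for either of the symbols $M$ and $N$.

\begin{dfn}
Let $(M,N)$ be a pair whose edges are divided into \emph{real} and \emph{dummy} edges. A \emph{partial wave} $S$ consists of two edge sets $S^M$ and $S^N$, its \emph{sides}, such that every real edge in $S^M\cup S^N$ lies in only one side, and lies in $\Cl_M(S^M)\cap\Cl_N(S^N)$.

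A \emph{promise} is an element $p=(p^M,p^N)$ of $\{-1,0,1\}^2$, ordered coordinatewise. Let $f$ be a dummy edge.
\begin{itemize}
\item $S$ \emph{fulfils} $p$ at $f$ if $f\notin S^K$ whenever $p^K\geq0$, and $f\in\Cl_K(S^K)$ whenever $p^K=1$.
\item The promise $p$ on which $S$ \emph{relies} at $f$ has $p^K=1$ if $f\in S^K$, has $p^K=-1$ if $f\in\Cl_K(S^K)\sm S^K$, and has $p^K=0$ otherwise.
\end{itemize}
\end{dfn}

So for whoever has to fulfil a promise, the value $1$ is a duty to span $f$, and the value $-1$ is permission to use $f$. The promises $(1,1)$, $(1,0)$ and $(1,-1)$ correspond to $\top$, $M_+$ and $M_-$ in \cite{BC}.

Now fix $T,\overline M,\overline N,\Psi_M,\Psi_N$ as in Theorem~\ref{mainthm}, and an edge $e$ of the ground set. Root $T$ at the node $t_0$ with $e\in E(t_0)$, and picture it growing upwards. Put $f_{t_0}=e$, and $f_t=e(tt^-)$ if $t$ has parent $t^-$. The edges $f_t$ are the dummy edges; all others are real.

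A \emph{tactic for $p$ at $t$} is a partial wave $S$ for $(\overline M(t),\overline N(t))$ fulfilling $p$ at $f_t$, together with sets $C^K\se S^K+f_t$ such that $C^K$ is a circuit of $\overline K(t)$ through $f_t$ whenever $p^K=1$. A tactic for $p$ is also a tactic for each smaller promise.

\begin{dfn}
The \emph{Packing game} is played by Builder and Challenger, starting at the node $t_0$ with the promise $(1,-1)$. When play is at $t$ with promise $p$, Builder names a tactic $(S,C^M,C^N)$ for $p$ at $t$. Challenger then names a child $s$ of $t$ with $f_s\in S^M\cup S^N$. Play moves to $s$, with the promise on which $S$ relies at $f_s$. This \emph{step} is \emph{$K$-strong} if $f_s\in C^K$, and \emph{$K$-weak} otherwise.

A player who cannot move loses. An infinite play follows a ray to an end $\omega$. Challenger wins it if and only if, for some $K$, we have $\omega\notin\Psi_K$ and all but finitely many steps are $K$-strong.

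The \emph{Covering game} is the Packing game for $T,\overline M^*,\overline N^*,\Psi_M\ct,\Psi_N\ct$ and $e$. In it we still write $M$ and $N$ for the two coordinates.
\end{dfn}

Note that after a $K$-strong step the promise has $p^K=1$. By Martin's theorem \cite{Martin}, in a game whose winning set is Borel one of the players has a winning strategy. This applies to both games, since the end depends continuously on the play and the eventually $K$-strong plays form an $F_\sigma$ set.

\begin{lem}\label{sound}
If Builder has a winning strategy in the Packing game, then $e$ lies in a wave for $(M_{\Psi_M}(T,\overline M),M_{\Psi_N}(T,\overline N))$. If he has one in the Covering game, then $e$ lies in a cowave.
\end{lem}

\begin{proof}
By duality it suffices to treat the Packing game. Each node $t$ which can be reached under the strategy is reached by a unique play. Let $p_t$ be the promise there and $(S_t,C^M_t,C^N_t)$ Builder's tactic. Let $X^K$ consist of the real edges in $\bigcup_tS^K_t$, together with $e$ if $K=N$. These two sets are disjoint. It remains to find, for each $K$ and each $x\in (X^M\cup X^N)\sm X^K$, a witness that $X^K$ spans $x$.

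At the node $t$ with $x\in E(t)$ there is a circuit $o(t)$ of $\overline K(t)$ with $x\in o(t)\se S^K_t+x$. We work outwards from $t$. Suppose that $o(u)$ has been chosen and contains an edge $g=e(uv)$ leading away from $t$, so that $g\in S^K_u$. If $v$ is a child of $u$, then $v$ can be reached and $p_v^K=1$; we take $o(v)=C^K_v$. If $v$ is the parent of $u$, then $p^K_u=-1$, so $g\in\Cl_{\overline K(v)}(S^K_v)\sm S^K_v$; we take any circuit with $g\in o(v)\se S^K_v+g$.

Every ray in the resulting subtree eventually runs upwards along the circuits $C^K_v$. The play following this tail is eventually $K$-strong and is won by Builder, so its end is in $\Psi_K$. We have therefore built a $\Psi_K$-precircuit. Its underlying set contains $x$ and, as $e\notin S^M_{t_0}$, is included in $X^K+x$.
\end{proof}

We need a converse only in the extreme case. For a subtree $U$ of $T$, restrict $\overline M$ and $\overline N$ to $U$ and put
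\[
M_U=M_{\Omega(U)}(U,\overline M),\qquad N_U=M_\emptyset(U,\overline N).
\]
Locally finite rayless trees are finite, so $N_U$ is finitary and, by duality, $M_U$ is cofinitary. A \emph{boundary node} of $U$ is a node outside $U$ whose parent is in $U$. The dummy edges of $(M_U,N_U)$ are $f_r$, where $r$ is the lowest node of $U$, and the edges $f_s$ for boundary nodes $s$.

\begin{lem}\label{split}
Let $S$ be a partial wave for $(M_U,N_U)$ fulfilling a promise $p_r$ at $f_r$. Then there are tactics $\theta_t$ at the nodes $t\in U$ with the following properties, where $p_s$ denotes the promise on which $\theta_{s^-}$ relies at $f_s$.
\begin{enumerate}[(i)]
\item Each $\theta_t$ is a tactic for $p_t$.
\item If $s$ is a boundary node, then $p_s$ is at most the promise on which $S$ relies at $f_s$.
\item With these tactics, every upward ray in $U$ has infinitely many $N$-weak steps.
\end{enumerate}
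\end{lem}

\begin{proof}
Fix $K$. For adjacent $t,u\in U$, say that $t$ \emph{supplies} $u$ if $e(tu)$ is spanned by edges of $S^K$ in $K_{U'}$, where $U'$ is the component of $U-tu$ containing $t$. Let $S_t^K$ consist of $S^K\cap E(t)$, the edges $f_s$ for those children $s\in U$ which supply $t$, and, if $t\neq r$, the edge $f_t$ provided that $t^-$ supplies $t$ but $t$ does not supply $t^-$. We claim that
\begin{equation}\label{local}
\text{$S_t^K$ spans $E(t)\cap\Cl_{K_U}(S^K)$, and spans $e(tu)$ whenever $t$ supplies $u$.}
\end{equation}
Indeed, let $x\notin S^K$ be one of these edges, and take a witness for it. The circuit of the witness at $t$ consists of $x$, edges of $S^K$, and edges $e(tv)$ such that $v$ supplies $t$. Apart from $x$ these all lie in $S^K_t$, with the possible exception of $f_t$ when $t$ supplies $t^-$. This proves \eqref{local} first for $x=f_t$ and then for the remaining edges.

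By \eqref{local}, each $S_t$ is a partial wave, $S_r$ fulfils $p_r$, and (ii) holds. Let $t\neq r$. If $p_t^K=1$, then $t$ supplies $t^-$, so $S^K_t$ spans $f_t$ without containing it. If $p_t^K=0$, then by \eqref{local} the node $t^-$ does not supply $t$, so $f_t\notin S^K_t$. Thus $S_t$ fulfils $p_t$.

If $p_t^K=1$, choose a witness that $S^K$ spans $f_t$ in the part of $U$ from $t$ upwards, and let $C_t^K$ be its circuit at $t$. Otherwise let $C^K_t=\emptyset$. This gives (i). For $K=N$ the witnesses are finite, and we choose them with as few nodes as possible. That number then decreases in every $N$-strong step, which gives (iii).
\end{proof}

\section{Blocking sets}\label{block}

We speak of \emph{packing promises} when dealing with a pair or with the Packing game, and of \emph{covering promises} when dealing with the dual pair or with the Covering game. There are five natural ways to dispose of a dummy edge, and each of them takes care of certain promises.

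\begin{dfn}
The \emph{types} are the four elements of $\{0,1\}^2$ and the \emph{neutral} type. To \emph{give} a dummy edge the type $\tau\in\{0,1\}^2$ is to contract it in $K$ if $\tau^K=1$ and to delete it in $K$ if $\tau^K=0$. This type \emph{permits} the packing promises $p\leq\tau$ and the covering promises $p\leq(1,1)-\tau$. To give a dummy edge the neutral type is to declare it real. This type permits the promises of either kind with $p^M+p^N\leq0$.
\end{dfn}

\begin{rem}\label{lift}
Suppose that some dummy edges other than $f$ are given types, and that a partial wave for the resulting pair fulfils $p$ at $f$. Add to each side the edges that were contracted in the corresponding matroid. This gives a partial wave for the original pair which fulfils $p$ at $f$ and which, at each edge that was given a type, relies on a packing promise permitted by that type. For the neutral type this is because a real edge in one side is spanned by, but not contained in, the other.
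\end{rem}

The next lemma extends the part of the five-value lemma of \cite[Section 6]{BC} that we need to the pairs of Theorem~\ref{joo}. It is the only place where that theorem is used. In a pair $(M,N)$ with just one dummy edge $f$, call a packing promise \emph{attainable} if a partial wave for $(M,N)$ fulfils it at $f$, and a covering promise attainable if a partial wave for $(M^*,N^*)$ does.

\begin{lem}\label{types}
Let $(M,N)$ be a pair on a countable set $E$ with just one dummy edge $f$, where one matroid is finitary and the other cofinitary. Then there is a type all of whose permitted promises are attainable.
\end{lem}

\begin{proof}
We first show, for $b\in\{0,-1\}$, that the packing promise $(1,b)$ or the covering promise $(1,-1-b)$ is attainable. Let $N'=N\sm f$ if $b=0$, and $N'=N/f$ if $b=-1$. Take a wave $P$ for $(M\sm f,N')$ as in Lemma~\ref{maxwave}, and let $Q=E\sm(P+f)$. If $f\in\Cl_M(P)$, then a packing of $P$, with $f$ added to its second side if $b=-1$, fulfils $(1,b)$. Otherwise $f\in\Cl_{M^*}(Q)$ by \eqref{paint}. The pair $(M/(P+f),N'/P)$ is unhindered by Lemma~\ref{rankone}, so it has a covering by Theorem~\ref{joo}. Thus $Q$ is a wave for $(M^*\sm f,(N')^*)$, and a packing of it, with $f$ added to its second side if $b=0$, fulfils $(1,-1-b)$. The same alternative holds with the coordinates interchanged.

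The promise $(0,0)$ of either kind is fulfilled by the empty partial wave. So if neither $(1,0)$ nor $(0,1)$ is attainable as a promise of either kind, the neutral type is as required. Otherwise, by symmetry and duality, we may assume that a partial wave $S$ for $(M,N)$ fulfils $(1,0)$. If the covering promise $(0,1)$ is attainable, the type $(1,0)$ is as required. If not, some partial wave $R$ for $(M,N)$ fulfils $(-1,1)$. With $W=(S^M\cup S^N)+f$, the two sets $S^K\cup(R^K\sm W)$ are disjoint, avoid $f$, and span $S^K\cup R^K$ in $K$. They form a partial wave fulfilling $(1,1)$, and the type $(1,1)$ is as required.
\end{proof}

Now suppose that Challenger has a winning strategy in each of the two games, and fix these strategies. A \emph{packing position} or \emph{covering position} is a finite play of the respective game which follows her strategy and in which Builder is to move. There are only finitely many positions at each node, and the promise of a position always has a coordinate equal to 1. Challenger has a reply to each tactic that Builder can play from a position; the positions which result are its \emph{successors}.

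\begin{dfn}
A set of positions at one node is \emph{blocking} if every type permits the promise of at least one of them.
\end{dfn}

For example, the initial positions of the two games form a blocking set.

\begin{lem}\label{blocking}
Every blocking set contains positions of both kinds. If it contains a packing position and a covering position which both have the promise $(1,1)$, then it remains blocking after removal of a suitable one of these two.
\end{lem}

\begin{proof}
For the first statement consider the types $(1,1)$ and $(0,0)$. For the second, take a member $\xi$ whose promise is permitted by the neutral type, and so is not $(1,1)$. By duality we may assume that $\xi$ is a packing position. The packing promise $(1,1)$ is permitted only by the type $(1,1)$, which also permits the promise of $\xi$. So the packing position with promise $(1,1)$ can be removed.
\end{proof}

\section{Main result}\label{main}

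We continue with Challenger's two winning strategies. The following lemma is the core of the proof.

\begin{lem}\label{key}
Let $\Bcal$ be a blocking set at a node $r$. Then there is a blocking set $\Bcal'$, consisting of proper extensions of members of $\Bcal$, such that one of the following holds:
\begin{itemize}
\item every packing position in $\Bcal'$ has an $N$-weak step after reaching $r$;
\item every covering position in $\Bcal'$ has an $M$-weak step after reaching $r$.
\end{itemize}
The same is true with $M$ and $N$ interchanged.
\end{lem}

\begin{proof}
The initial promise of the games plays no part in the proof, so the last sentence follows by symmetry. Call a proper extension of a member of $\Bcal$ \emph{persistent} if it is a packing position whose steps from $r$ onwards are all $N$-strong, or a covering position whose steps from $r$ onwards are all $M$-strong. Suppose that the lemma fails. Then
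\begin{equation}\label{fail}
\parbox{0.82\textwidth}{every blocking set of proper extensions of members of $\Bcal$ contains persistent positions of both kinds.}
\end{equation}
Persistent packing positions have $p^N=1$, so their promises are linearly ordered. The same goes for persistent covering positions, which have $p^M=1$.

We build a subtree $U$ upwards from $r$, with a set $\Bcal_t$ of positions at each of its nodes and boundary nodes. Start with $\Bcal_r=\Bcal$. Let $s$ be a child of a node $t\in U$. To form $\Bcal_s$, take all successors at $s$ of members of $\Bcal_t$, but among the persistent ones of each kind keep only one, with least promise. If $\Bcal_s$ is blocking, put $s$ into $U$. Otherwise $s$ is a boundary node, and we choose a type $\tau_s$ which permits the promise of no member of $\Bcal_s$.

\begin{sublem}\label{ends}
Every end of $U$ lies in $\Psi_M\sm\Psi_N$.
\end{sublem}

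\begin{proof}
For $t\in U-r$, the set $\Bcal_t$ contains exactly one persistent packing position $\alpha_t$ and exactly one persistent covering position $\beta_t$, by \eqref{fail}. By \eqref{fail} and Lemma~\ref{blocking}, they do not both have the promise $(1,1)$.

Consider a ray in $U$ from $r$ to an end $\omega$. If $t$ lies on it and neither $t$ nor $t^-$ is $r$, then $\alpha_t$ is a successor of a persistent member of $\Bcal_{t^-}$, that is, of $\alpha_{t^-}$. So along the ray the $\alpha_t$ form an infinite play $\alpha$, and likewise the $\beta_t$ form an infinite play $\beta$. Challenger wins both. Hence $\omega$ lies in at most one and in at least one of $\Psi_M$ and $\Psi_N$.

If $\omega$ were in $\Psi_N\sm\Psi_M$, then $\alpha$ would eventually be $M$-strong and $\beta$ would eventually be $N$-strong. Being persistent, $\alpha_t$ and $\beta_t$ would then eventually both have the promise $(1,1)$, which is impossible.
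\end{proof}

In the pair $(M_U,N_U)$, give $f_s$ the type $\tau_s$ for every boundary node $s$. The only dummy edge left is $f_r$. Since $\Bcal$ is blocking, Lemma~\ref{types} shows that the promise $p_r$ of some $\xi_r\in\Bcal$ is attainable in the resulting pair. We may assume that $\xi_r$ is a packing position: in the other case the argument below applies with $\overline N^*,\overline M^*,\Psi_N\ct,\Psi_M\ct$ in place of $\overline M,\overline N,\Psi_M,\Psi_N$, a substitution which interchanges the games and preserves both persistence and Sublemma~\ref{ends}. By Remark~\ref{lift} and Lemma~\ref{split} we obtain tactics $\theta_t$ and promises $p_s$ as in that lemma, where $\tau_s$ permits $p_s$ at each boundary node $s$.

We let Builder play these tactics. Suppose that we have reached a packing position $\xi_t\in\Bcal_t$, with $t\in U$, whose promise is at most $p_t$. Builder can play $\theta_t$, and Challenger's reply leads to a successor at some child $s$ with promise $p_s$. If this successor is not persistent, let it be $\xi_s$. If it is persistent, let $\xi_s$ be the persistent packing position that was kept in $\Bcal_s$. Either way $\xi_s\in\Bcal_s$, and its promise is at most $p_s$. So $s$ is not a boundary node, by the choice of $\tau_s$, and we can continue.

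This process follows a ray in $U$, and by Lemma~\ref{split}(iii) it makes infinitely many $N$-weak steps. After the first of them no position is persistent, so none is replaced. From then on the $\xi_t$ therefore form a single infinite play following Challenger's strategy. This play has infinitely many $N$-weak steps, and its end lies in $\Psi_M$ by Sublemma~\ref{ends}. So Builder wins it, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $(M,N)$ be the given pair. By Lemma~\ref{maxwave} there are a wave $P$ such that $(M/P,N/P)$ is loose and a cowave $Q$ for $(M/P,N/P)$ such that $(M/P\sm Q,N/P\sm Q)$ has no nonempty cowave. If $P\cup Q$ is the whole ground set, we are done. Otherwise we pass to this last pair, which is of the same form by Theorem~\ref{psimat} and is still loose. It has an edge $e$, and $e$ lies in no wave and no cowave. By Lemma~\ref{sound} and determinacy, Challenger has winning strategies in both games.

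Starting from the two initial positions, apply the two versions of Lemma~\ref{key} alternately. This gives an infinite sequence of blocking sets, at nodes along a ray to some end $\omega$. Each is finite and contains positions of both kinds. By K\"onig's Infinity Lemma there are infinite plays $\alpha$ of the Packing game and $\beta$ of the Covering game which pass through all these sets. By construction:
\begin{enumerate}[(a)]
\item $\alpha$ has infinitely many $N$-weak steps or $\beta$ has infinitely many $M$-weak steps;
\item $\alpha$ has infinitely many $M$-weak steps or $\beta$ has infinitely many $N$-weak steps.
\end{enumerate}
Challenger wins $\alpha$, so by symmetry we may assume that $\omega\notin\Psi_N$ and that $\alpha$ is eventually $N$-strong. By (a), $\beta$ has infinitely many $M$-weak steps. As also $\omega\in\Psi_N\ct$, Builder wins $\beta$. This contradiction completes the proof.
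\end{proof}

\section{Proof of Theorem \ref{joo}}\label{finitary}

Throughout this section $(M,N)$ is an unhindered pair on a countable set $E$, with $L=M^*$ and $N$ finitary. We fix an enumeration of $E$. We have to find an $N$-independent set which spans $L$, since its complement is then $M$-independent.

The sequence of augmentations in the first lemma, and the observation that arcs survive them, are due to Jo\'o \cite{Joo}. He repairs the independent set with a wave after every augmentation. We shorten the argument by dealing with all the waves in advance, in the second lemma.

\begin{lem}\label{onemore}
For every $N$-independent set $B$ and every edge $e$ there is an $N$-independent set $B'$ with $B+e\se\Cl_L(B')$.
\end{lem}

\begin{proof}
We define sets $B_i$ independent in both $L$ and $N$, starting with an $L$-base $B_0$ of $B$. Call an edge \emph{stuck at time $i$} if no sink is reachable from it in $D(B_i)$. If all sources are stuck, let $B_{i+1}=B_i$. Otherwise obtain $B_{i+1}$ by applying Lemma~\ref{augment} to a path from the first source $a$ which is not stuck. The sets $\Cl_L(B_i)$ increase, and each edge serves as $a$ at most once. Let $Y=\bigcup_i\Cl_L(B_i)$. If $e\in Y$ we are done, so suppose not.

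First we show that if $x$ is stuck at time $i$, then every arc $x\to z$ of $D(B_i)$ is an arc of $D(B_{i+1})$. Neither $x$ nor any of its out-neighbours lies on the augmenting path. If $x\notin B_i$, its fundamental circuit in $N$ is therefore unchanged. If $x\in B_i$, then all edges of $B_{i+1}\sm B_i$ other than $a$ lie in $\Cl_L(B_i-x)$, so $B_{i+1}-x\se\Cl_L(B_i+a-x)$. This closure does not contain $z$, because $B_i+a$ is $L$-independent and the fundamental $L$-circuit of $z$ contains $x$. So again the arc survives.

Consequently, if $x$ is stuck at all times from $i$ onwards, then so are its out-neighbours in $D(B_i)$, and none of these edges enters or leaves the sets $B_j$ after time $i$. Let $R$ be the set of edges which are stuck at all sufficiently late times, and let $J$ consist of those edges of $R$ which eventually lie in $B_i$. Each edge of $R\sm J$ is $N$-spanned by its out-neighbours at a late time, so $J$ spans $R$ in $N$. An edge outside $Y$ is always a source, and whenever it is not stuck an earlier edge serves as $a$. Hence $E\sm Y\se R$, and in particular $e\in R\sm J$.

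It remains to show that $R\sm(J+e)$ spans $R$ in $M$, for then $R$ is a hindrance. If not, then by \eqref{paint} some circuit $C$ of $L$ meets $J+e$ and avoids $R\sm(J+e)$. Now $C-e$ is a finite subset of $Y$, so it lies in $\Cl_L(B_i)$ for large $i$. As $e\notin Y$, it follows that $e\notin C$. Pick $y\in C\cap J$, and take $i$ so large that also $C\cap J\se B_i$ and $y$ is stuck from time $i$ onwards. The edges of $C\sm B_i$ lie outside $R$, so they are not out-neighbours of $y$ in $D(B_i)$. Hence $C-y\se\Cl_L(B_i-y)$, and so $y\in\Cl_L(B_i-y)$. This contradicts the independence of $B_i$.
\end{proof}

\begin{lem}\label{feasible}
For every edge $e$ there is an $N$-independent set $I$ such that $e\in\Cl_L(I)$ and $(M\sm I,N/I)$ is unhindered.
\end{lem}

\begin{proof}
We construct sets $X_0\se X_1\se\cdots$ with union $E$ such that each pair $(M/X_k,N/X_k)$ is loose, together with increasing coverings $(A_k,B_k)$ of $(M\restric_{X_k},N\restric_{X_k})$. Note that in an unhindered pair, a packing of a wave by two bases is also a covering of it. So we can take $X_0$ from Lemma~\ref{maxwave}.

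Given $X_k\neq E$, let $x$ be the first edge outside it, and put $M'=M/X_k$ and $N'=N/X_k$. Take a wave $W$ for $(M'/x,N'/x)$ as in Lemma~\ref{maxwave}, and let $X_{k+1}=X_k\cup(W+x)$. Let $\hat N$ be $N'$ with a new edge $f$ parallel to $x$. Adding $x$ to the first side of a packing of $W$ shows that $W+x$ is a wave for $(M',\hat N/f)$. This pair is unhindered by Lemma~\ref{rankone}. So $W+x$ is the union of an $M'$-independent set and an $N'$-independent set, and we add these to $A_k$ and $B_k$. If $X_k=E$, the sequence stays constant.

Since $N$ is finitary, $B=\bigcup_kB_k$ is $N$-independent. Take $B'$ as in Lemma~\ref{onemore}. Since $L$ is finitary, there is some $k$ such that $I=B'\cap X_k$ spans $e$ in $L$. An $M$-circuit included in $X_k\sm I$ would avoid $B'$, so by \eqref{paint} it would avoid $\Cl_L(B')\supseteq B_k$, and would be included in $A_k$. Thus $X_k\sm I$ is $M$-independent.

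Let $Z$ be a wave for $(M\sm I,N/I)$. Removing $X_k$ from both sides of a packing shows that $Z\sm X_k$ is a wave for the loose pair $(M/X_k,N/X_k)$. So $Z\se X_k\sm I$. No proper subset of $Z$ spans it in $M$, and hence $Z$ is not a hindrance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{joo}]
We have $(M\sm I)^*=L/I$, so Lemma~\ref{feasible} can be applied repeatedly. This gives $N$-independent sets $I_1\se I_2\se\cdots$ such that $(M\sm I_n,N/I_n)$ is unhindered and $I_n$ spans the first $n$ edges in $L$. Their union spans $L$, and it is $N$-independent because $N$ is finitary.
\end{proof}

\section{Concluding remarks}

The hypothesis that $\Psi_M$ and $\Psi_N$ are Borel was used only for Theorem~\ref{psimat} and for the determinacy of the two games. Bowler and Carmesin \cite{BC} ask whether it is enough to assume that the two sets give rise to matroids. Our proof needs Challenger's strategies, and so leaves this question open.

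The proof also isolates two features of overlap 1: the promises of persistent positions of one kind are linearly ordered, and a blocking set never needs the largest promise of both kinds. An extension of this argument to larger overlap would require substitutes for both.

\end{document}
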